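\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Sharp Schauder Estimates and Convergence]
{Sharp Schauder Estimates and Convergence Criteria for Uniformly Degenerate Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove global Schauder estimates of every order for uniformly degenerate parabolic equations in arbitrary bounded open sets, and we find the exact exponential growth of these estimates in time. As a consequence, we obtain necessary and sufficient conditions for solutions to converge as time tends to infinity, and the optimal rate.
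\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations whose diffusion vanishes like the square of the distance to the boundary govern heat flows on hyperbolic spaces \cite{LT} and include the Black--Scholes equation \cite{JT}. They have been studied in weighted Sobolev spaces \cite{K,A2,DR1,DR2} and in H\"older spaces attached to the underlying complete metric \cite{Ba,A1}. See \cite{JTXZ} for a weaker degeneracy, under which boundary values are prescribed. Estimates in the Euclidean H\"older spaces up to the boundary, and convergence in these spaces, were obtained by Han and Xie \cite{HX}. In this paper, we remove the assumptions on the boundary from their estimates, determine how the constants grow in time, and replace their sufficient conditions for convergence by necessary and sufficient ones.

Let $\Omega\subset\mathbb R^n$ be any nonempty bounded open set. Let $\rho$ be a Lipschitz function on $\bar\Omega$ that is positive in $\Omega$ and zero on $\partial\Omega$. After multiplying $\rho$ by a constant, we take its Lipschitz constant to be at most $1$. Then $\rho\le d$, where $d$ is the distance to $\partial\Omega$. No lower bound of $\rho/d$ is assumed. We set
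$$
L=\cA-\partial_t,\qquad \cA=\rho^2a_{ij}\partial_{ij}+\rho b_i\partial_i+c,
$$
with coefficients continuous in $x\in\Omega$ and measurable in $t\ge0$, and we study
\begin{equation}\label{problem}
Lu=f\quad\text{in }\Omega\times(0,T],\qquad u(\cdot,0)=\phi\quad\text{in }\Omega.
\end{equation}
A \emph{solution} is a function $u\in C(\Omega\times[0,T])$ whose weak derivatives $D_xu$, $D_x^2u$, $\partial_tu$ are locally bounded in $\Omega\times(0,T]$ and satisfy the equation almost everywhere. It is \emph{tempered} if $\rho^Nu$ is bounded for some $N$. On an infinite time interval, boundedness and temperedness of a solution refer to each finite subinterval. We prescribe nothing on $\partial\Omega$.

\subsection{Notations}
We fix an integer $k\ge0$ and $\alpha\in(0,1)$, and write $s=k+\alpha$ and $u(t)=u(\cdot,t)$. The spaces $X=X_k=C^{k,\alpha}(\bar\Omega)$ and $Y=Y_k=C^{k,2+\alpha}(\bar\Omega)$ have the norms
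\begin{align*}
\|u\|_X&=\sum_{|\beta|\le k}\|D^\beta u\|_{C^\alpha(\bar\Omega)},\\
\|u\|_Y&=\|u\|_X+\|\rho D^{k+1}u\|_{C^\alpha(\bar\Omega)}+\|\rho^2D^{k+2}u\|_{C^\alpha(\bar\Omega)}.
\end{align*}
For the domains considered in \cite{HX}, these are the spaces used there. We also set $X_{-1}=L^\infty(\Omega)$. In the main results, $f$ is always measurable in $t$, with $\|f(t)\|_X$ bounded on finite intervals.

For $x\in\Omega$, let $W_x$ be the ball with center $x$ and radius $\rho(x)/2$. A positive function $w$ on $\Omega$ is a \emph{weight} if, for some constant $K_w$,
$$
K_w^{-1}w(x)\le w(y)\le K_ww(x)\quad\text{whenever }y\in W_x.
$$
A \emph{gauge} is a bounded function $\sigma\ge\rho$ that is $1$-Lipschitz on every $W_x$. Each power $\sigma^\mu$ of a gauge is a weight with constant $2^{|\mu|}$. We set
\begin{gather*}
|g|_{m,x}=\sum_{j\le m}\rho(x)^j\sup_{W_x}|D^jg|+\rho(x)^{m+\alpha}[D^mg]_{C^\alpha(W_x)},\\
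\|g\|_w=\sup_\Omega\frac{|g|}{w},\qquad \|g\|_{m,w}=\sup_{x\in\Omega}\frac{|g|_{m,x}}{w(x)}.
\end{gather*}
With $A=(\rho^2a_{ij})$ and $B=(\rho b_i)$, we measure the operator by
$$
N_k(\cA)=\|A\|_X+\|B\|_X+\|c\|_X+\|A\|_{k,\rho^2}+\|B\|_{k,\rho}.
$$
Our basic assumption is that, for some $\lambda,\Lambda>0$ and all $t\geq 0$,
\begin{equation}\label{H}
a_{ij}=a_{ji},\qquad a_{ij}\xi_i\xi_j\ge\lambda|\xi|^2\quad(\xi\in\mathbb R^n),\qquad N_k(\cA(t))\le\Lambda.
\end{equation}
The last bound holds if $\rho\in X$ and $a_{ij}(t),b_i(t),c(t)$ are bounded in $X$.

\subsection{Main Results}
We begin with some operators that motivate this setting.

\begin{example}\label{ex}
(i) For $k=0$, we may take $\rho=d$ in any bounded open set. For general $k$, we may take a multiple of the $\theta$-th power of a regularized distance, with $\theta\ge\max\{1,s\}$. In the cube $(-1,1)^n$, a multiple of $\prod_i(1-x_i^2)$ is allowed for every $k$.

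(ii) In the unit ball, with $n\ge2$ and $\rho=(1-|x|^2)/2$, the hyperbolic Laplacian is $\rho^2\Delta-(n-2)\rho D\rho\cdot D$. The convergence theorems of \cite{HX} do not apply to it, because they require $c<0$ on the boundary.
\end{example}

Our first result is the Schauder estimate on finite time intervals.

\begin{thm}\label{T1}
Assume \eqref{H}. For any $T>0$, $\phi\in Y$, and $f$, the problem \eqref{problem} has a unique tempered solution, and
\begin{equation}\label{schauder}
\sup_{[0,T]}\|u(t)\|_Y+\operatorname*{ess\,sup}_{[0,T]}\|\partial_tu(t)\|_X
\le C\Big\{\|\phi\|_Y+\sup_{[0,T]}\|f(t)\|_X\Big\},
\end{equation}
where $C$ depends only on $n,k,\alpha,\lambda,\Lambda,T$, and the diameter of $\Omega$.

Conversely, let $a_{ij},b_i,c$ be bounded, continuous, and independent of $t$. If, for $f=0$ and every $\phi\in Y$, there is a solution satisfying \eqref{schauder} with a fixed constant $C$, then $N_k(\cA)<\infty$.
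\end{thm}

The solution automatically satisfies $\partial_tu=cu-f$ on $\partial\Omega$, which is the boundary condition of \cite{HX}. Regularity in time follows when the data have it. Let $\mathcal C$ be the space of functions on $\bar\Omega\times[0,T]$ that are $\alpha$-H\"older in $x$ and $\alpha/2$-H\"older in $t$.

\begin{corollary}\label{C1}
Assume \eqref{H} and $\rho\in X$. Suppose that the derivatives $D^\beta\partial_t^l$ of $a_{ij},b_i,c,f$ belong to $\mathcal C$ for $|\beta|+2l\le k$. Then, for $\phi\in Y$,
$$
D^\beta u\ \ (|\beta|\le k),\quad \rho D^{k+1}u,\quad\rho^2D^{k+2}u,\quad D^\beta\partial_t^lu\ \ (l\ge1,\ |\beta|+2l\le k+2)
$$
belong to $\mathcal C$, with norms at most $C\{\|\phi\|_Y+\sum_{|\beta|+2l\le k}\|D^\beta\partial_t^lf\|_{\mathcal C}\}$.
\end{corollary}

This is the conclusion of \cite[Theorems 1.2 and 1.3]{HX}. There, $\rho$ is a defining function of a $C^1$-domain for the existence and of a $C^{k+1,\alpha}$-domain for the higher regularity, with a further condition on $\rho D^{k+2}\rho$.

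We next describe the dependence on $T$. For $\mu\ge0$, let $\omega_\mu$ be the infimum of the numbers $\omega$ for which there is a constant $C$ such that
$$
\sup_\Omega\rho^{-\mu}|u(t)|\le Ce^{\omega(t-\tau)}\sup_\Omega\rho^{-\mu}|u(\tau)|
$$
for all $t\ge\tau\ge0$ and all bounded solutions of $Lu=0$ on $[\tau,t]$. Set
$$
\omega_*=\max\{\omega_0,\omega_{k+\alpha}\}.
$$
This number involves no derivatives of solutions, but it is the exact growth exponent of the full Schauder norm.

\begin{thm}\label{T2}
Assume \eqref{H}, and let $\omega\in\mathbb R$. The estimate
\begin{equation}\label{growth}
\|u(t)\|_Y\le C\Big\{e^{\omega t}\|\phi\|_Y+\sup_{0\le\tau\le t}e^{\omega(t-\tau)}\|f(\tau)\|_X\Big\}
\end{equation}
holds with $C$ independent of $t$, $\phi$, and $f$ if and only if $\omega>\omega_*$. For $\omega\le\omega_*$, it fails even for $\phi=0$ and with $\|u(t)\|_X$ on the left. In particular, the constant in \eqref{schauder} can be taken independent of $T$ if and only if $\omega_*<0$.
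\end{thm}

We turn to convergence. Let $L_0=\rho^2\bar a_{ij}\partial_{ij}+\rho\bar b_i\partial_i+\bar c$ be independent of $t$, and suppose
\begin{equation}\label{limit}
N_k(\cA(t)-L_0)\to0\quad\text{as }t\to\infty.
\end{equation}
If $\rho\in X$, it suffices that $a_{ij}(t),b_i(t),c(t)$ converge in $X$ to $\bar a_{ij},\bar b_i,\bar c$.

\begin{thm}\label{T3}
Assume \eqref{H} and \eqref{limit}. Then $L$ and $L_0-\partial_t$ have the same exponents $\omega_\mu$, and the following alternative holds.

$\mathrm{(i)}$ Let $\omega_*<0$. For $\bar f\in X$, the equation $L_0v=\bar f$ has a unique bounded solution $v\in C^2(\Omega)$, and $v\in Y$. If $\phi\in Y$ and $f(t)\to\bar f$ in $X$, then $u(t)\to v$ in $Y$. Moreover, for $\omega\in(\omega_*,0)$,
$$
N_k(\cA(t)-L_0)+\|f(t)-\bar f\|_X=O(e^{\omega t})\quad\Longrightarrow\quad\|u(t)-v\|_Y=O(e^{\omega t}).
$$
When $\cA\equiv L_0$, this implication fails for every $\omega<\omega_*$.

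$\mathrm{(ii)}$ Let $\omega_*\ge0$. Then there is an $f$ with $f(t)\to0$ in $X$ for which the solution with $\phi=0$ is unbounded in $X$.
\end{thm}

The exponents are explicit if $D\rho$ and the coefficients are continuous up to the boundary. The characteristic polynomial of $L_0$, and its generalized principal eigenvalue in the sense of \cite{BNV,BR}, are
\begin{gather*}
P(\mu,x)=\mu(\mu-1)\bar a_{ij}\rho_i\rho_j+\mu\bar b_i\rho_i+\bar c,\qquad x\in\partial\Omega,\\
\lambda_1=\sup\{\theta:\ (L_0+\theta)\psi\le0\text{ for some positive }\psi\in C^2(\Omega)\}.
\end{gather*}

\begin{thm}\label{T4}
Assume \eqref{H}, \eqref{limit}, and $D\rho,\bar a_{ij},\bar b_i\in C(\bar\Omega)$. Then $\omega_\mu=\max\{-\lambda_1,\max_{\partial\Omega}P(\mu,\cdot)\}$ for every $\mu\ge0$. Consequently,
$$
\omega_*=\max\Big\{-\lambda_1,\ \max_{\partial\Omega}\bar c,\ \max_{\partial\Omega}P(k+\alpha,\cdot)\Big\}.
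$$
\end{thm}

In \cite[Theorems 1.8 and 1.9]{HX}, convergence in $Y$ is proved, without a rate, in $C^{k+1,\alpha}$-domains when $\bar c\le0$ in $\Omega$ and both $\bar c$ and $P(k+\alpha,\cdot)$ are negative on $\partial\Omega$. These assumptions imply $\lambda_1>0$, by the barrier in the proof of \cite[Theorem 4.2]{HX}. Theorems \ref{T3} and \ref{T4} show that both boundary inequalities are necessary, and that the exact replacement for $\bar c\le0$ is $\lambda_1>0$. Theorem \ref{T3}(i) also extends the elliptic solvability of \cite{HXe} to arbitrary bounded open sets.

If $\omega_*=0$, all solutions of a time-independent homogeneous equation may still converge, with limits depending on the initial values. Our last result decides when this happens. Here we do assume a regular boundary; the domains of \cite[Corollary 1.10]{HX} are included.

\begin{thm}\label{T5}
Let $\Omega$ be connected with a $C^1$-boundary, and let $\rho\in C^1(\bar\Omega)\cap Y$ with $D\rho\ne0$ on $\partial\Omega$. Assume that $a_{ij},b_i,c\in X$ are independent of $t$ and satisfy \eqref{H}. Then the tempered solution of $Lu=0$, $u(0)=\phi$, converges in $X$ for every $\phi\in Y$ if and only if

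$\mathrm{(i)}$ $P(k+\alpha,\cdot)<0$ on $\partial\Omega$;

$\mathrm{(ii)}$ on each component of $\partial\Omega$, either $c<0$ or $c\equiv0$;

$\mathrm{(iii)}$ either $\lambda_1>0$, or $\lambda_1=0$ and $c<0$ on all of $\partial\Omega$.

\noindent In this case, the convergence holds in $Y$ and is exponential.
\end{thm}

In Example \ref{ex}(ii), $P(\mu,\cdot)=\mu(\mu-n+1)$ and $\lambda_1=(n-1)^2/4$. Hence the hyperbolic heat flow converges in $C^{k,2+\alpha}$ of the closed ball for all initial values in that space exactly when $k+\alpha<n-1$.

We take three devices from \cite{HX}: rescaling in space only, subtracting the solution of an ordinary differential equation, and barriers made of two powers. We apply them at interior points and to all derivatives at once, so the boundary is never flattened in the proof of Theorem \ref{T1}. The main step toward Theorem \ref{T2} is a two-norm inequality, Lemma \ref{LY}, of the type used for transfer operators by Lasota and Yorke \cite{LY}. The passage from bounded solutions to exponential decay goes back to Perron \cite{P}. Lemma \ref{simple} adapts the usual argument with solutions of minimal growth; see \cite{BR}.

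Section \ref{S2} constructs solutions, and Section \ref{S3} proves their global regularity. Section \ref{S4} identifies the growth exponent. Section \ref{S5} contains the convergence results. The interior estimates that we use are collected in Section \ref{S6}.

\section{The Construction of Solutions}\label{S2}

In this section, we relate $X$ and $Y$ to the weighted norms and then solve \eqref{problem}. From now on \eqref{H} is assumed, except in the converse part of Theorem \ref{T1}. We write $\simeq$ for two-sided bounds up to constants.

\begin{lemma}\label{norms}
We have $\|g\|_{C^\alpha(\bar\Omega)}\le C\|g\|_{0,\rho^\alpha}$. If $V=(D^\beta u)_{|\beta|\le k}$, then
$$
\|u\|_Y\simeq\|V\|_{C^\alpha(\bar\Omega)}+\|DV\|_{1,\rho^{\alpha-1}}\le C\|u\|_{k+2,\rho^s}.
$$
\end{lemma}

\begin{proof}
For $x\in W_z$, we estimate $g(x)-g(z)$ by the seminorm on $W_z$. Otherwise, we estimate the two values separately, using
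\begin{equation}\label{far}
\rho(z)\le2|x-z|,\quad\rho(x)\le3|x-z|\qquad\text{for }x\notin W_z.
\end{equation}
This proves the first assertion, and the last inequality follows from it.

Multiplication by $\rho$ is bounded on $C^\alpha(\bar\Omega)$, so $\|u\|_{Y_k}\simeq\|V\|_{Y_0}$. Since $|\rho^{\pm1}|_{0,x}\le C\rho(x)^{\pm1}$, we also have
$$
\|DV\|_{1,\rho^{\alpha-1}}\simeq\|\rho DV\|_{0,\rho^\alpha}+\|\rho^2D^2V\|_{0,\rho^\alpha}.
$$
It remains to show that $\|V\|_{Y_0}\le1$ implies $\rho^j|D^jV|\le C\rho^\alpha$ for $j=1,2$. A component $g$ of $V$ oscillates by at most $\rho(x)^\alpha$ on $W_x$. By the mean value theorem, $|\rho\partial_ig|\le C\rho(x)^\alpha$ at some point of $W_x$, and hence at $x$ by the H\"older continuity of $\rho\partial_ig$. Thus $DV$ oscillates by at most $C\rho(x)^{\alpha-1}$ on $W_x$, and the same argument gives the case $j=2$.
\end{proof}

With $V$ as above, the Leibniz rule gives
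\begin{equation}\label{leibniz}
(D^\beta\cA u)_{|\beta|\le k}=A_{ij}\partial_{ij}V+\mathbf B_i\partial_iV+\mathbf CV.
\end{equation}
The entries of the matrices $\mathbf B_i$ are linear combinations of $B$ and, if $k\ge1$, of $DA$. Those of $\mathbf C$ are linear combinations of derivatives of $A,B,c$ of order at most $k$. Therefore
\begin{equation}\label{coeff}
\|A\|_{0,\rho^2}+\|\mathbf B_i\|_{0,\rho}+\|\mathbf C\|_{C^\alpha(\bar\Omega)}\le CN_k(\cA).
\end{equation}
By Lemma \ref{norms}, and without using ellipticity, we obtain for $u\in Y$
\begin{equation}\label{bounded}
\|\cA u\|_X\le CN_k(\cA)\|u\|_Y,\qquad\cA u=cu\quad\text{on }\partial\Omega.
\end{equation}

Take a locally finite Whitney partition of unity $\eta_i\in C_c^\infty(W_{x_i})$ in $\Omega$, with $\eta_i\ge0$, bounded overlap, and $|D^j\eta_i|\le C_j\rho^{-j}$; see \cite[Section 1.4]{Ho}. For a weight $w$, set $\tilde w=\sum_iw(x_i)\eta_i$. Then
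$$
\tilde w\simeq w,\qquad|D^j\tilde w|\le C_j\rho^{-j}w,\qquad|\cA\tilde w|\le C\tilde w,
$$
with constants depending on $w$ only through $K_w$. The same bounds hold for the pair $\tilde w^\mu,w^\mu$. For a gauge $\sigma$ and $j\ge1$, we have $D^j\tilde\sigma(x)=\sum_i(\sigma(x_i)-\sigma(x))D^j\eta_i(x)$. Hence
\begin{equation}\label{gauge}
|D^j\tilde\sigma|\le C_j\rho^{1-j}\quad\text{for }j\ge1.
\end{equation}

The maximum principle needs no condition on $\partial\Omega$.

\begin{lemma}\label{MP}
Let $K\subset\Omega$ be compact, possibly empty. Let $u$ have the regularity of a solution on $[\tau,T]$, with $u\le C\rho^{-N}$. Suppose $Lu\ge0$ in $(\Omega\setminus K)\times(\tau,T]$, and $u\le0$ at $t=\tau$ and on $K\times[\tau,T]$. Then $u\le0$.
\end{lemma}

\begin{proof}
For large $C_1$ and any $\varepsilon>0$, the function $u-\varepsilon e^{C_1t}\tilde\rho^{-N-1}$ is a subsolution outside $K$. It is negative on $\{\rho\le\delta\}$ for small $\delta$. We apply the weak maximum principle for strong solutions \cite[Chapter VII]{L2} in $\{\rho>\delta\}\setminus K$, where $L$ is uniformly parabolic, and let $\varepsilon\to0$.
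\end{proof}

\begin{lemma}\label{exist}
Suppose $\|\phi\|_{2,1}+\sup_{[0,T]}\|f(t)\|_{0,1}<\infty$. Then \eqref{problem} has a unique tempered solution. It is bounded, and $D_xu$, $D_x^2u$, $\partial_tu$ are locally bounded in $\Omega\times[0,T]$. For every weight $w$,
\begin{equation}\label{supw}
\sup_{[0,T]}\|u(t)\|_w\le C\Big\{\|\phi\|_w+\sup_{[0,T]}\|f(t)\|_w\Big\},
\end{equation}
where $C$ depends on $w$ only through $K_w$.
\end{lemma}

\begin{proof}
Take $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\{\rho\ge1/j\}$. By Theorem \ref{classical}(ii), the Cauchy problem in $\mathbb R^n$ for $\chi_j\cA+(1-\chi_j)\Delta-\partial_t$, with data $\chi_j\phi$ and $\chi_jf$, has a solution $u_j$. These solutions are uniformly bounded. By Theorem \ref{classical}(i), they are locally bounded in $C^{2,\alpha}$, uniformly in $t\in[0,T]$ and large $j$. The equation then bounds $\partial_tu_j$ locally. A subsequence converges to a solution with the stated regularity. Lemma \ref{MP} gives uniqueness, and gives \eqref{supw} by comparison with a multiple of $e^{C_1t}\tilde w$.
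\end{proof}

\section{The Global Regularity of Solutions}\label{S3}

In this section, we prove Theorem \ref{T1} and Corollary \ref{C1}. By \eqref{leibniz}, the derivatives $V$ of a solution satisfy
\begin{equation}\label{system}
A_{ij}\partial_{ij}V+\mathbf B_i\partial_iV+\mathbf CV-\partial_tV=F,
\end{equation}
with $F=(D^\beta f)_{|\beta|\le k}$. This system need not have a maximum principle, but it preserves bounds by weights.

\begin{lemma}\label{sys}
Let $V$ solve \eqref{system} on $[0,T]$ for some $F$, and suppose $\sup_t\|V(t)\|_{2,\rho^{-k}}<\infty$. Then, for every weight $w$,
$$
\sup_{[0,T]}\|V(t)\|_{2,w}\le C\Big\{\|V(0)\|_{2,w}+\sup_{[0,T]}\|F(t)\|_{0,w}\Big\},
$$
where $C$ depends on $w$ only through $K_w$.
\end{lemma}

\begin{proof}
Denote the expression in braces by $\Phi$. The weights $w_\varepsilon=w+\varepsilon\rho^{-k}$, $\varepsilon>0$, have a common constant. For $\delta\le\min\{1,T\}$, the quantities
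$$
M_0=\sup_{[0,\delta]}\|V(t)\|_{w_\varepsilon},\qquad M_j=\sup_{[0,\delta]}\|V(t)\|_{j,w_\varepsilon}\quad(j=1,2)
$$
are finite. We apply Corollary \ref{interior} with $m=0$ to each component of $V$ and to the operator $A_{ij}\partial_{ij}-\partial_t$. By \eqref{coeff}, this gives $M_2\le C(M_1+\Phi)$. Interpolation on the balls $W_x$ gives $M_1\le\eta M_2+C_\eta M_0$ for every $\eta>0$. Hence $M_2\le C(M_0+\Phi)$. Integrating \eqref{system} in time, we get $M_0\le\Phi+C\delta(M_2+\Phi)$. Therefore $M_2\le C\Phi$ for a small $\delta$ independent of $\varepsilon$. We let $\varepsilon\to0$ and repeat the argument on successive intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Step 1. We prove \eqref{schauder}. Let $u$ be given by Lemma \ref{exist}, and let $\Phi$ be the expression in braces in \eqref{schauder}. By Corollary \ref{interior}, $\|u(t)\|_{k+2,1}$ is bounded. Thus $V=(D^\beta u)_{|\beta|\le k}$ solves \eqref{system}, and $\|V(t)\|_{2,\rho^{-k}}$ is bounded.

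Fix $z\in\Omega$ and the gauge $\sigma(x)=\max\{|x-z|,\rho(x)\}$. Let $p(t)$ solve
$$
p'=\mathbf C(z,t)p-F(z,t),\qquad p(0)=V(z,0).
$$
Then $|p|\le C\Phi$, and $V-p$ solves \eqref{system} with the right-hand side
$$
F_z=F-F(z,t)-\big(\mathbf C-\mathbf C(z,t)\big)p.
$$
The H\"older continuity of $F$ and $\mathbf C$ gives $\|F_z(t)\|_{0,\sigma^\alpha}\le C\Phi$. Lemma \ref{norms} gives $\|V(0)-p(0)\|_{2,\sigma^\alpha}\le C\Phi$. By Lemma \ref{sys},
\begin{equation}\label{key}
|V(t)-p(t)|_{2,x}\le C\Phi\sigma(x)^\alpha\quad\text{for all }x\in\Omega,
\end{equation}
with $C$ independent of $z$. Taking $x=z$, we obtain
$$
|V(z,t)|+[V(t)]_{C^\alpha(W_z)}+\rho(z)^{1-\alpha}|DV(t)|_{1,z}\le C\Phi.
$$
For $x\notin W_z$, we use \eqref{key} at both $x$ and $z$, together with \eqref{far}, and get $|V(x,t)-V(z,t)|\le C\Phi|x-z|^\alpha$. Lemma \ref{norms} now yields $\|u(t)\|_Y\le C\Phi$. The bound for $\partial_tu$ and the boundary equation follow from \eqref{bounded}.

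Step 2. We prove the converse. By \eqref{schauder}, $u(t)\to\phi$ in $C^2_{\rm loc}(\Omega)$ as $t\to0$, and $\|\cA u(t)\|_X\le C\|\phi\|_Y$ for almost every $t$. Hence $\|\cA\phi\|_X\le C\|\phi\|_Y$. Taking $\phi=1$, $x_i$, $x_ix_j$ in turn, we get $c,B,A\in X$.

Next, fix $z\in\Omega$ and $|\beta|\in\{1,2\}$. Let $\eta$ be a standard cutoff that equals $1$ on $W_z$ and is supported in the concentric ball of radius $3\rho(z)/4$. By Lemma \ref{norms}, $\|(x-z)^\beta\eta\|_Y\le C\rho(z)^{|\beta|-s}$. So $g=\cA(x-z)^\beta$ satisfies
$$
\rho(z)^s[D^kg]_{C^\alpha(W_z)}\le C\rho(z)^{|\beta|}.
$$
Also, $|g|\le C\rho(z)^{|\beta|}$ on $W_z$, since $a_{ij},b_i,c$ are bounded. By interpolation, $|g|_{k,z}\le C\rho(z)^{|\beta|}$. The case $|\beta|=1$ bounds $\|B\|_{k,\rho}$, and then the case $|\beta|=2$ bounds $\|A\|_{k,\rho^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $g=V(t)-V(t')$. By \eqref{schauder} and Lemma \ref{norms},
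$$
|g-g(z)|_{0,z}\le C\Phi|t-t'|\rho(z)^\alpha,\qquad|g-g(z)|_{2,z}\le C\Phi\rho(z)^\alpha.
$$
Interpolating the scaled $C^2$-norm between these two norms, we get
$$
\rho|Dg|+\rho^2|D^2g|\le C\Phi|t-t'|^{\alpha/2}\rho^\alpha.
$$
Since also $|g|\le C\Phi|t-t'|$, we have $V,\rho DV,\rho^2D^2V\in\mathcal C$. The coefficients $A/\rho^2$, $\mathbf B_i/\rho$, and $\mathbf C$ belong to $\mathcal C$. Hence \eqref{system} gives $\partial_tV\in\mathcal C$, which is the case $l=1$.

For $l\ge2$ and $|\beta|+2l\le k+2$, we apply $D^\beta\partial_t^{l-1}$ to $\partial_tu=\cA u-f$. The derivatives of $u$ on the right are $D^\gamma\partial_t^ju$ with $j<l$, $|\gamma|\le k$, and $|\gamma|+2j\le k+2$. Those of the data belong to $\mathcal C$ by assumption. Induction on $l$ completes the proof.
\end{proof}

\section{The Growth of Solutions}\label{S4}

In this section, we prove Theorem \ref{T2}. Constants may now depend on $\Omega$, $\rho$, $L$, and the exponents, but never on the initial time.

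Let $U(t,\tau)\phi$ be the bounded solution of $Lu=0$ with $u(\tau)=\phi$. The operators $U(t,\tau)$ preserve positivity. Comparison with $e^{\pm Ct}\tilde\rho^\mu$ shows that each $\omega_\mu$ is finite. Replacing $L$ by $L-\omega$ and $u$ by $e^{-\omega t}u$ lowers all these exponents by $\omega$.

For $t>0$, set $t_j=\min\{j,t\}$. By uniqueness, the solution of \eqref{problem} is
\begin{equation}\label{duhamel}
u(t)=U(t,0)\phi+\sum_{1\le j<t+1}U(t,t_j)g_j,
\end{equation}
where $g_j$ is the value at $t_j$ of the solution of $Lg=f$ with $g(t_{j-1})=0$.

\subsection{Supersolutions}
We first express $\omega_\mu$ through supersolutions.

\begin{lemma}\label{super}
If $\omega>\omega_\mu$, there is a function $H_\mu$ on $\Omega\times[0,\infty)$ such that
$$
(L-\omega)H_\mu=-\tilde\rho^\mu,\qquad H_\mu\simeq\rho^\mu,\qquad\sup_{t\ge0}\|H_\mu(t)\|_{2,\rho^\mu}<\infty.
$$
If $\cA$ is independent of $t$, then $H_\mu$ can be taken independent of $t$.
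\end{lemma}

\begin{proof}
We may assume $\omega=0$. Solve the equation with the initial value $\tilde\rho^\mu$. Since $\omega_\mu<0$, \eqref{supw} and \eqref{duhamel} give $H_\mu\le C\rho^\mu$. For small $\delta>0$, we have $L(\delta\tilde\rho^\mu)\ge-\tilde\rho^\mu$, so $H_\mu\ge\delta\tilde\rho^\mu$. Corollary \ref{interior} bounds the derivatives. In the time-independent case,
$$
H_\mu(t+h)-H_\mu(t)=U(t,0)\big(H_\mu(h)-H_\mu(0)\big)\to0\quad\text{as }t\to\infty,
$$
uniformly in $h\ge0$. So $H_\mu(t)$ converges in $C^2_{\rm loc}$ to a stationary solution with the same bounds.
\end{proof}

The next lemma replaces $\rho$ by an arbitrary gauge, with a uniform constant.

\begin{lemma}\label{moment}
Let $\omega>\omega_*$ and $0\le\mu\le s$. There is a constant $C$ such that, for every gauge $\sigma$ and all $\phi\in Y$, $\tau\ge0$, and $T\ge1$,
$$
\|U(\tau+T,\tau)\phi\|_{k+2,\sigma^\mu}\le Ce^{\omega T}\|\phi\|_{\sigma^\mu}.
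$$
\end{lemma}

\begin{proof}
For every constant $r>0$, we have $\tilde\rho^\mu\le r^\mu+r^{\mu-s}\tilde\rho^s$. Applying $U(t,\tau)$, evaluating at $x$, and choosing $r=\rho(x)$, we find $\omega_\mu\le\omega_*$. Thus Lemma \ref{super} provides both $H_0$ and $H_\mu$.

Set $q=\tilde\sigma^\mu$. By \eqref{gauge}, $\rho|Dq|+\rho^2|D^2q|\le Cq\rho/\sigma$. Hence
\begin{align*}
(L-\omega)(H_0q)&=-q+H_0(A_{ij}\partial_{ij}q+B_i\partial_iq)+2A_{ij}\partial_iH_0\partial_jq\\
&\le q\,(-1+C_1\rho/\sigma).
\end{align*}
The right-hand side is nonpositive where $\sigma\ge C_1\rho$, and is at most $C_2\tilde\rho^\mu$ elsewhere. So $Z=H_0q+C_2H_\mu$ satisfies $L(e^{\omega t}Z)\le0$ and $Z\simeq\sigma^\mu$, with constants independent of $\sigma$. Lemma \ref{MP} gives
$$
\|U(t,\tau)\phi\|_{\sigma^\mu}\le Ce^{\omega(t-\tau)}\|\phi\|_{\sigma^\mu}\quad\text{for }t\ge\tau.
$$
We conclude by Corollary \ref{interior} on $[\tau+T-1,\tau+T]$.
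\end{proof}

\subsection{The Upper Bound}
Fix $\omega>\omega_*$ and $T\ge1$, and write $S=U(\tau+T,\tau)$. We denote by $C$ constants independent of $T$, and by $C_T$ constants that may depend on it. For $\phi\in Y$ and $z\in\Omega$, we write the Taylor expansion
\begin{equation}\label{taylor}
\phi=\sum_{|\beta|\le k}D^\beta\phi(z)p_{z,\beta}+R_z,\qquad p_{z,\beta}(x)=\frac{(x-z)^\beta}{\beta!}.
\end{equation}
Let $\ell_z(x)$ be the minimum of $1$ and the infimum of the lengths of paths from $z$ to $x$ in $\Omega$. Then $\sigma_z=\max\{\ell_z,\rho\}$ is a gauge with $\sigma_z(z)=\rho(z)$, and
$$
|p_{z,\beta}|\le C\sigma_z^{|\beta|},\qquad|R_z|\le C\|\phi\|_X\sigma_z^s.
$$
The second bound follows by $k$ integrations along paths where $\ell_z<1$, and from the boundedness of $\Omega$ where $\ell_z=1$. Lemma \ref{moment} gives
\begin{equation}\label{pieces}
|Sp_{z,\beta}|_{k+2,z}\le Ce^{\omega T}\rho(z)^{|\beta|},\qquad|SR_z|_{k+2,z}\le Ce^{\omega T}\|\phi\|_X\rho(z)^s.
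\end{equation}
For $|\gamma|\le k$, set $G_{\gamma\beta}(z)=(D^\gamma Sp_{z,\beta})(z)$ and $E_\gamma(z)=(D^\gamma SR_z)(z)$. Then, in $\Omega$,
\begin{gather}
D^\gamma S\phi=\sum_{|\beta|\le k}G_{\gamma\beta}D^\beta\phi+E_\gamma,\label{jet}\\
|G_{\gamma\beta}|\le Ce^{\omega T}\rho^{|\beta|-|\gamma|},\qquad|E_\gamma|\le Ce^{\omega T}\|\phi\|_X\rho^{s-|\gamma|}.\label{GE}
\end{gather}
Expanding $p_{z,\beta}$ into monomials in $x$ and applying Theorem \ref{T1} to each of them, we also get
\begin{equation}\label{poly}
\|Sp_{z,\beta}\|_Y+\|G_{\gamma\beta}\|_{C^\alpha(\bar\Omega)}\le C_T.
\end{equation}

\begin{lemma}\label{LY}
For $\omega>\omega_*$, $T\ge1$, and $\phi\in Y_k$,
$$
\|S\phi\|_{Y_k}\le Ce^{\omega T}\|\phi\|_{X_k}+C_T\|\phi\|_{X_{k-1}}.
$$
\end{lemma}

\begin{proof}
We use induction on $k$, noting that $Y_k\subset Y_{k-1}$ and $N_{k-1}\le CN_k$ for $k\geq1$. We have $\|S\phi\|_{X_{k-1}}\le C_T\|\phi\|_{X_{k-1}}$, by \eqref{supw} if $k=0$ and by the induction hypothesis if $k\ge1$. Let $\Theta$ stand for any expression of the form
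$$
Ce^{\omega T}\|\phi\|_{X_k}+C_T\Big\{\|\phi\|_{X_{k-1}}+\sup_\Omega|D^k\phi|\Big\}.
$$
We apply $S$ to \eqref{taylor}. We estimate the polynomial part by \eqref{poly} and Lemma \ref{norms}, and the remainder by \eqref{pieces}. This gives
$$
|D^kS\phi(z)|+[D^kS\phi]_{C^\alpha(W_z)}+\rho(z)^{1-\alpha}|D^{k+1}S\phi|_{1,z}\le\Theta.
$$

Now let $x\notin W_z$ and $|\gamma|=k$. By \eqref{GE} and \eqref{far}, $|E_\gamma(x)-E_\gamma(z)|\le\Theta|x-z|^\alpha$. If $|\beta|<k$, then $[G_{\gamma\beta}D^\beta\phi]_{C^\alpha}\le\Theta$ by \eqref{poly}. If $|\beta|=k$, then $|G_{\gamma\beta}|\le Ce^{\omega T}$ by \eqref{GE}, and so
$$
[G_{\gamma\beta}D^\beta\phi]_{C^\alpha}\le Ce^{\omega T}[D^\beta\phi]_{C^\alpha}+C_T\sup_\Omega|D^\beta\phi|\le\Theta.
$$
By \eqref{jet}, $|D^\gamma S\phi(x)-D^\gamma S\phi(z)|\le\Theta|x-z|^\alpha$. Lemma \ref{norms} then yields $\|S\phi\|_Y\le\Theta$.

Finally, for every $\varepsilon>0$,
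$$
\sup_\Omega|D^k\phi|\le\varepsilon\|\phi\|_{X_k}+C_\varepsilon\sup_\Omega|\phi|.
$$
This follows by contradiction from the Arzel\`a--Ascoli theorem on the compact set $\bar\Omega$, and it needs no regularity of $\partial\Omega$. We take $\varepsilon=e^{\omega T}/C_T$.
\end{proof}

\begin{lemma}\label{upper}
If $\omega>\omega_*$, then $\|U(t,\tau)\phi\|_Y\le Ce^{\omega(t-\tau)}\|\phi\|_Y$ for all $t\ge\tau\ge0$.
\end{lemma}

\begin{proof}
Choose $\omega'\in(\omega_*,\omega)$, and normalize $\|\phi\|_Y=1$. We have
$$
\|U(t,\tau)\phi\|_{X_{k-1}}\le Ce^{\omega'(t-\tau)}.
$$
For $k=0$, this holds because $\omega'>\omega_0$. For $k\ge1$, it holds by induction, since $\omega_{s-1}\le\omega_*$ by the proof of Lemma \ref{moment}. We use Lemma \ref{LY} with $\omega'$, and fix $T$ so large that its first coefficient $Ce^{\omega'T}$ is at most $e^{\omega T}$. Then $y_j=\|U(\tau+jT,\tau)\phi\|_Y$ satisfies
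$$
y_{j+1}\le e^{\omega T}y_j+C_Te^{\omega'jT}.
$$
Hence $y_j\le C_Te^{\omega jT}$. Theorem \ref{T1} covers the intermediate times.
\end{proof}

\subsection{The Lower Bound}
Since $\rho$ may be much smaller than $d$, a Taylor expansion from the boundary does not control $u/\rho^s$. We instead follow the derivatives of $u$ at a fixed interior point.

\begin{lemma}\label{lower}
Suppose $\|U(t,\tau)\phi\|_X\le Ce^{\theta(t-\tau)}\|\phi\|_Y$ for all $\phi\in Y$ and $t\ge\tau\ge0$. Then $\theta\ge\omega_*$.
\end{lemma}

\begin{proof}
The choice $\phi=1$ and positivity give $\theta\ge\omega_0$. The hypothesis, applied to $p_{z,\beta}$, gives $|G_{\gamma\beta}|\le Ce^{\theta T}$. For $M\ge1$ and a point $z$ with $M\rho(z)\le1$, set
$$
J(\phi)=\sum_{|\beta|\le k}(M\rho(z))^{|\beta|}|D^\beta\phi(z)|.
$$
The number $(M\rho(z))^{|\gamma|-|\beta|}|G_{\gamma\beta}(z)|$ is at most $Ce^{\theta T}$ if $|\beta|\le|\gamma|$. By \eqref{GE}, it is at most $C_T/M$ if $|\beta|>|\gamma|$. We choose $M=M(T)$ with $C_T/M\le e^{\theta T}$. Then \eqref{jet} and \eqref{GE} give
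\begin{equation}\label{J}
J(S\phi)\le C_1e^{\theta T}J(\phi)+C_T\rho(z)^s\|\phi\|_X,
\end{equation}
with $C_1$ independent of $T$.

Given $\theta'>\theta$, fix $T$ with $C_1e^{\theta T}\le e^{\theta'T}$. Let $\phi_j=U(\tau+jT,\tau)\tilde\rho^s$. Since $\tilde\rho^s\in Y$ by Lemma \ref{norms}, we have $\|\phi_j\|_X\le Ce^{\theta jT}$. Also, $J(\phi_0)\le C_T\rho(z)^s$. Iterating \eqref{J}, we obtain
$$
\phi_j(z)\le J(\phi_j)\le C_Te^{\theta'jT}\rho(z)^s.
$$
At points with $M\rho(z)>1$, the same bound for $\phi_j(z)$ follows from that for $\|\phi_j\|_X$. By positivity and \eqref{supw}, $\omega_s\le\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\omega=0$. If $\omega_*<0$, then \eqref{growth} follows from \eqref{duhamel}, Theorem \ref{T1}, and Lemma \ref{upper} with a negative exponent.

Conversely, suppose $\|u(t)\|_X\le C_*\sup_{[0,t]}\|f\|_X$ for all solutions with zero initial value. Take $\tau\ge0$ and $\phi\in Y$, and set $\delta=1/(2C_*)$. Define $u=0$ for $t\le\tau$ and
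$$
u(t)=\min\{t-\tau,1\}e^{\delta(t-\tau)}U(t,\tau)\phi\quad\text{for }t\ge\tau.
$$
Then $Lu=-\delta u-g$, where $g$ vanishes outside $[\tau,\tau+1]$ and $\|g(t)\|_X\le C\|\phi\|_Y$. Hence
$$
\sup_{[0,t]}\|u\|_X\le\frac12\sup_{[0,t]}\|u\|_X+C\|\phi\|_Y.
$$
Together with Theorem \ref{T1} on $[\tau,\tau+1]$, this is the hypothesis of Lemma \ref{lower} with $\theta=-\delta$. Therefore $\omega_*<0$.
\end{proof}

\section{The Limits of Solutions}\label{S5}

In this section, we prove Theorems \ref{T3}, \ref{T4}, and \ref{T5}, in this order. We write $U(t)$ for the solution operator of $L_0-\partial_t$, which also satisfies \eqref{H}.

\subsection{The General Criterion}
The criterion follows from Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose $\omega$ exceeds the exponent $\omega_\mu$ of one of the two operators, and take $H_\mu$ from Lemma \ref{super} for that operator. By \eqref{limit}, $|(\cA(t)-L_0)H_\mu|\le\tilde\rho^\mu$ for $t\ge t_0$. So $e^{\omega t}H_\mu$ is a supersolution of the other operator for $t\ge t_0$. By Lemma \ref{MP}, and \eqref{supw} on $[0,t_0]$, the other exponent is at most $\omega$. Thus the two exponents agree.

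(i) Let $v(t)$ solve $(L_0-\partial_t)v=\bar f$ with $v(0)=0$. It is bounded in $Y$ by Theorem \ref{T2}. Since $v(t+h)-v(t)=U(t)v(h)$, it converges in $Y$ by Lemma \ref{upper}. Integrating the equation over $[t,t+1]$ shows that the limit $v$ solves $L_0v=\bar f$. Bounded solutions are unique because $\omega_0<0$. Next,
$$
L(u-v)=f-\bar f-(\cA(t)-L_0)v.
$$
The convergence and its rate follow from \eqref{bounded} and \eqref{growth}. Finally, suppose that $e^{-\omega t}U(t)\phi$ is bounded in $Y$ for every $\phi\in Y$. Then $\omega\ge\omega_*$, by the uniform boundedness principle and Lemma \ref{lower}.

(ii) The functions $f$ with $\|f(t)\|_X\to0$ form a Banach space under $\sup_t\|f(t)\|_X$. Suppose all the corresponding solutions with $\phi=0$ are bounded in $X$. The uniform boundedness principle gives $\|u(t)\|_X\le C\sup_{[0,t]}\|f\|_X$, since $f$ may be set to zero after time $t$. By Theorem \ref{T2}, $\omega_*<0$.
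\end{proof}

\begin{remark}
Suppose in (i) that $\rho\in X$, and that the coefficients and $f$ converge on $[T,T+1]$ in the space-time norms of Corollary \ref{C1}. Applying that corollary to $u-v$ on these intervals gives the space-time convergence of \cite[Theorem 1.9]{HX}. Some assumption of this kind is needed to control $\partial_t^2u$, which is also part of the norm in \cite[Theorem 1.8]{HX} when $k\ge2$. Indeed, take $c=-1$ and $u=(1+t)^{-2}\sin((1+t)^2)$. Then $Lu\to0$ in $X$, but $\partial_t^2u$ has no limit.
\end{remark}

\subsection{The Characteristic Polynomial}
Assume the hypotheses of Theorem \ref{T4}. Let $l_x$ be the first-order Taylor polynomial of $\rho$ at $x$, and set $\hat\rho=\sum_i\eta_il_{x_i}$. Then $\hat\rho\simeq\rho$ and $|D^j\hat\rho|\le C_j\rho^{1-j}$. We differentiate $\hat\rho-l_x=\sum_i\eta_i(l_{x_i}-l_x)$ at $x$ and use the uniform continuity of $D\rho$. This gives
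$$
\hat\rho/\rho\to1,\qquad D\hat\rho-D\rho\to0,\qquad\rho D^2\hat\rho\to0\qquad\text{as }\rho\to0.
$$
So $\hat\rho^{-\mu}L_0\hat\rho^\mu$ extends continuously to $\bar\Omega$, with boundary value $P(\mu,\cdot)$.

\begin{lemma}\label{trace}
Let $g$ be smooth and bounded, with $\rho^jD^jg\to0$ at $\partial\Omega$ for all $j\ge1$. Then, for fixed $\mu\ge0$, $t\ge0$, and $x_0\in\partial\Omega$,
$$
\hat\rho^{-\mu}U(t)(\hat\rho^\mu g)-e^{tP(\mu,x_0)}g\to0\quad\text{as }x\to x_0.
$$
\end{lemma}

\begin{proof}
Write $\phi=\hat\rho^\mu g$ and $P=P(\mu,x_0)$. For every $\varepsilon>0$,
$$
|L_0\phi-P\phi|\le w_\varepsilon:=\rho^\mu(\varepsilon+C_\varepsilon|x-x_0|).
$$
Since $|x-x_0|$ is a gauge, $w_\varepsilon$ is a weight with constant $2^{\mu+1}$. By \eqref{supw}, $|U(t)\phi-e^{tP}\phi|\le C_tw_\varepsilon$, with $C_t$ independent of $\varepsilon$. We let $x\to x_0$ and then $\varepsilon\to0$.
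\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T3}, we may assume $\cA=L_0$. Lemma \ref{trace} with $g=1$ gives $\omega_\mu\ge P(\mu,x_0)$ for all $x_0\in\partial\Omega$. The stationary supersolutions of Lemma \ref{super} give $\omega_\mu\ge-\lambda_1$.

For the reverse inequality, after subtracting a constant from $L_0$, it suffices to show that $\lambda_1>0$ and $P(\mu,\cdot)<0$ imply $\omega_\mu\le0$. In this case, there is a positive $\psi\in C^2(\Omega)$ with $L_0\psi<0$, and $L_0\hat\rho^\mu\le0$ outside a compact set $K\subset\Omega$. For large $M$, the function $\hat\rho^\mu+M\psi$ is a supersolution in all of $\Omega$. By Lemma \ref{MP}, it dominates $U(t)\hat\rho^\mu$. Hence $U(t)\hat\rho^\mu\le C\hat\rho^\mu$ on $K$, with $C\geq1$ independent of $t$. A second application of Lemma \ref{MP}, now outside $K$, extends this bound to $\Omega$.
\end{proof}

\subsection{The Critical Case}
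Assume the hypotheses of Theorem \ref{T5}. Then $\cA=L_0$ and $\rho\simeq d$. We need two lemmas.

\begin{lemma}\label{simple}
Let $\nu\ge0$ with $P(\nu,\cdot)<0$ on $\partial\Omega$, and let $\psi\in C^2(\Omega)$ be positive with $L_0\psi\le0$. Let $u\in C^{2,1}_{x,t}(\Omega\times\mathbb R)$ be periodic in $t$ and positive somewhere, with $Lu\ge0$ and $u\le C\rho^\nu$. Then $u=\kappa\psi$ for a constant $\kappa>0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and a nonempty compact set $K\subset\Omega$ such that $L_0\hat\rho^\nu\le-\delta\hat\rho^\nu$ outside $K$. Let $\kappa=\max_{K\times\mathbb R}u^+/\psi$. By Lemma \ref{MP},
$$
u-\kappa\psi\le Ce^{-\delta(t-\tau)}\hat\rho^\nu\quad\text{for }t\ge\tau.
$$
Letting $\tau\to-\infty$, we get $u\le\kappa\psi$. Hence $\kappa>0$, and equality holds at a point of $K\times\mathbb R$. The strong maximum principle and periodicity give $u=\kappa\psi$.
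\end{proof}

\begin{lemma}\label{zero}
Suppose $\lambda_1>0$, and $c\le0$ and $P(s,\cdot)<0$ on $\partial\Omega$. Then there is a $\delta>0$ such that $\|U(t)\phi\|_Y\le Ce^{-\delta t}\|\phi\|_Y$ for all $\phi\in Y$ vanishing on $\partial\Omega$.
\end{lemma}

\begin{proof}
By the convexity of $P$ in $\mu$ and Theorem \ref{T4}, $\omega_\mu<0$ for $0<\mu\le s$. By Theorem \ref{T1}, we need only consider $t\ge1$. If $k=0$, then $\|\phi\|_{\rho^\alpha}\le C\|\phi\|_Y$. The assertion follows from $\omega_\alpha<0$, Corollary \ref{interior}, and Lemma \ref{norms}.

Let $k\ge1$ and $g=\phi/\rho$. Near $\partial\Omega$, we use $y_n=\rho$ as a coordinate and write $g=\int_0^1\partial_{y_n}\phi(y',\theta y_n)\,d\theta$. This gives $\|g\|_{X_{k-1}}\le C\|\phi\|_{X_k}$. We then expand $D^k(\rho g)$ and $\rho D^{k+1}(\rho g)$ and use $\rho\in Y_k$, to obtain $\|g\|_{Y_{k-1}}\le C\|\phi\|_{Y_k}$. The function $\rho^{-1}U(t)\phi$ is the tempered solution, with initial value $g$, for the operator
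$$
\rho^2a_{ij}\partial_{ij}+\rho(b_i+2a_{ij}\rho_j)\partial_i+(c+b_i\rho_i+\rho a_{ij}\rho_{ij})-\partial_t.
$$
This operator satisfies \eqref{H} with $k-1$ in place of $k$. Its exponents of orders $0$ and $s-1$ are at most $\omega_1$ and $\omega_s$, respectively, so both are negative. By Lemma \ref{upper}, $\rho^{-1}U(t)\phi$ decays exponentially in $Y_{k-1}$. Hence $U(t)\phi$ decays exponentially in $X_k$, and then in $Y_k$ by Lemma \ref{LY} with $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Step 1. We prove the necessity. Suppose that $U(t)\phi$ converges in $X$ for every $\phi\in Y$. By Lemma \ref{LY} with $T=1$, the convergence holds in $Y$, and each limit solves $L_0v=0$. The uniform boundedness principle and Lemma \ref{lower} give $\omega_*\le0$. So $\lambda_1\ge0$, and $c\le0$ and $P(s,\cdot)\le0$ on $\partial\Omega$. By strict convexity, $P(s/2,\cdot)<0$.

On $\partial\Omega$, we have $U(t)1=e^{tc}$. The boundary value of $v_0=\lim U(t)1$ is therefore the indicator function of $\{c=0\}$. It is continuous, which proves (ii).

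Set $g_1=1$ and $g_2=2+\sin\log\log(M/\hat\rho)$, with $M>e\sup\hat\rho$. By Lemma \ref{norms}, $\hat\rho^sg_i\in Y$. Let $v_i=\lim U(t)(\hat\rho^sg_i)\ge0$. By \eqref{supw} and Corollary \ref{interior}, all derivatives of $U(t)(\hat\rho^sg_i)$ of order at most $k$ vanish on $\partial\Omega$. Any $h\in X$ with this property satisfies $|h|\le C\|h\|_Xd^s$. Hence the convergence to $v_i$ also holds in $\|\cdot\|_{\rho^s}$.

Suppose $P(s,x_0)=0$ at some $x_0\in\partial\Omega$. By Lemma \ref{trace}, $v_i/\hat\rho^s-g_i\to0$ as $x\to x_0$. So $v_1$ and $v_2$ are nonzero, and hence positive by the strong maximum principle. By Lemma \ref{simple} with $\nu=s/2$, they are proportional. This is impossible, since $g_2$ has no limit at $x_0$. Thus (i) holds.

Suppose $c(x_0)=0$ at some $x_0\in\partial\Omega$. Then $v_0(x_0)=1$, and $v_0>0$ in $\Omega$. If $v_1\not\equiv0$, Lemma \ref{simple} makes $v_1$ a positive multiple of $v_0$, although $v_1(x_0)=0$. So $v_1=0$, and $U(T)\hat\rho^s\le\hat\rho^s/2$ for some $T$. Hence $-\lambda_1\le\omega_s<0$, which proves (iii).

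Step 2. We prove the sufficiency when $\lambda_1>0$. Let $\Gamma=\partial\Omega\cap\{c=0\}$. By (ii), there is a nonnegative $\chi\in C^\infty(\mathbb R^n)$ that equals $1$ on $\Gamma$ and $0$ on $\partial\Omega\setminus\Gamma$. By Theorem \ref{T4} and Lemma \ref{upper}, the solution operator $U_\chi(t)$ of $L-\chi$ decays exponentially on $Y$.

First, let $\phi=0$ on $\Gamma$. Then $U_\chi(t)\phi=0$ on $\Gamma$, by the boundary equation. The difference $U(t)\phi-U_\chi(t)\phi$ solves \eqref{problem} with zero initial value and $f=-\chi U_\chi(t)\phi$. This $f$ vanishes on $\partial\Omega$ and decays exponentially in $X$. So the functions $g_j$ in \eqref{duhamel} vanish on $\partial\Omega$ and decay exponentially in $Y$. By Lemma \ref{zero}, $\|U(t)\phi\|_Y\le Ce^{-\delta t}\|\phi\|_Y$ for some $\delta>0$.

For general $\phi\in Y$ and $0\le h\le1$, the function $U(h)\phi-\phi$ vanishes on $\Gamma$. Hence $\|U(t+h)\phi-U(t)\phi\|_Y\le Ce^{-\delta t}\|\phi\|_Y$, and $U(t)\phi$ converges exponentially.

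Step 3. We prove the sufficiency when $\lambda_1=0$ and $c<0$ on $\partial\Omega$. Here $\omega_0=\omega_*=0$. For $0<\varepsilon<1$, Lemma \ref{super} and its proof give a solution of $(L_0-\varepsilon)H^\varepsilon=-1$ with $H^\varepsilon\ge1/(\Lambda+1)$. Fix $z\in\Omega$. We apply the Harnack inequality to $L_0-\varepsilon+1/H^\varepsilon$, and then the interior Schauder estimate to $L_0-\varepsilon$. Along a sequence $\varepsilon\to0$, the functions $H^\varepsilon/H^\varepsilon(z)$ converge in $C^2_{\rm loc}$ to a positive $\psi$ with $L_0\psi\le0$.

Take $\chi\in C_c^\infty(\Omega)$ with $c-\chi<0$ on $\bar\Omega$. By Theorem \ref{T4} and Lemma \ref{upper}, $U_\chi(1)$ has spectral radius less than $1$ on the complexification of $Y$. The map $\phi\mapsto\chi U(\cdot)\phi$ is compact from $Y$ to $C([0,1];X)$, by \eqref{schauder} and the Arzel\`a--Ascoli theorem. Since
$$
(L-\chi)\big(U(t)\phi-U_\chi(t)\phi\big)=-\chi U(t)\phi,
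$$
Theorem \ref{T1} shows that $U(1)-U_\chi(1)$ is compact on $Y$. Also, $U(1)$ has spectral radius at most $1$. By the analytic Fredholm theorem, the spectral subspace $E$ of $U(1)$ for the unit circle is finite-dimensional, and $U(1)$ has spectral radius less than $1$ on the complementary spectral subspace. Both subspaces are invariant under $U(t)$, and $U(t)$ decays exponentially on the second one.

On $E$, the semigroup is continuous in $t$ and is generated by $L_0|_E$, whose eigenvalues are purely imaginary. It remains to show that $L_0|_E=0$. Let $L_0\varphi=i\theta\varphi$ with $0\ne\varphi\in E$. The real and imaginary parts of $e^{i\theta t}\varphi$ are bounded periodic solutions. By Lemma \ref{simple} with $\nu=0$, both are constant multiples of $\psi$. Thus $\theta=0$, and $L_0|_E$ is nilpotent with kernel contained in $\mathbb C\psi$. If $L_0|_E\ne0$, then $\psi\in E$, $L_0\psi=0$, and $L_0\varphi=\psi$ for some $\varphi\in E$. Lemma \ref{simple} applies to $\operatorname{Re}\varphi+M\psi$ for large $M$, and shows that $\operatorname{Re}\varphi$ is a multiple of $\psi$. This contradicts $L_0\operatorname{Re}\varphi=\psi$.
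\end{proof}

\section{Appendix: Interior Estimates}\label{S6}

In this section, we state the results on uniformly parabolic equations used above and put them in weighted form.

\begin{thm}\label{classical}
Consider a uniformly parabolic equation in nondivergence form in $G\times(0,T]$. Suppose that its coefficients and right-hand side $f$ are measurable in $t$ and bounded in $C^{m,\alpha}(\bar G)$.

$\mathrm{(i)}$ Let $G$ be the unit ball, $G'$ the concentric ball of radius $1/2$, and $T\le1$. If $u$ is a solution with $u,D_xu,D_x^2u,\partial_tu$ bounded, then
$$
\|u(T)\|_{C^{m+2,\alpha}(\bar G')}\le C\Big\{\sup|u|+\sup_t\|f(t)\|_{C^{m,\alpha}(\bar G)}+\|u(0)\|_{C^{m+2,\alpha}(\bar G)}\Big\}.
$$
The last term can be omitted if $T=1$. The constant depends only on $n,m,\alpha$, the ellipticity, and the norms of the coefficients.

$\mathrm{(ii)}$ Let $G=\mathbb R^n$. For every initial value $\phi\in C^{2,\alpha}(\mathbb R^n)$, there is a solution with $u(t)$ bounded in $C^{2,\alpha}(\mathbb R^n)$, and $\sup|u|\le e^{T\sup|c|}(\sup|\phi|+T\sup|f|)$.
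\end{thm}

For $m=0$ and $T=1$, part (i) is proved in \cite{Br,Kn,L1}; see also \cite[Theorem 5.1]{HX}. Difference quotients in $x$ give the case of general $m$. The case $T<1$ reduces to $T=1$ by extending $u$ and the coefficients to negative times by their values at $t=0$, and defining $f$ there by the equation; compare \cite[Corollary 5.2]{HX}. For part (ii), see \cite{Lo,KP}.

\begin{corollary}\label{interior}
Assume \eqref{H}, and let $0\le m\le k$. Let $u$ solve $Lu=f$, with $D_xu,D_x^2u,\partial_tu$ locally bounded in $\Omega\times[\tau,t]$. Set $I=[\max\{\tau,t-1\},t]$. Then, for every weight $w$,
$$
\|u(t)\|_{m+2,w}\le C\Big\{\sup_I\|u\|_w+\sup_I\|f\|_{m,w}+\|u(\tau)\|_{m+2,w}\Big\}.
$$
The last term can be omitted if $t\ge\tau+1$. The constant is independent of $t$ and $\tau$, and depends on $w$ only through $K_w$.
\end{corollary}

\begin{proof}
We map $W_x$ onto the unit ball and leave time unchanged. By \eqref{H}, the new operator is uniformly parabolic with coefficients bounded in $C^{m,\alpha}$, uniformly in $x$. Theorem \ref{classical}(i) gives the scaled estimate on the ball with center $x$ and radius $\rho(x)/4$. We apply this at every point of $W_x$, where $\rho$ and $w$ are comparable to their values at $x$. The estimate on all of $W_x$ follows.
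\end{proof}

\end{document}
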